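\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assertion}[lemma]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{standing}[lemma]{Standing Assumption}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GN}{\mathcal{GN}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\spec}{\operatorname{spec}}
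\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Isometric Isomorphisms of Cartan Bimodule Algebras and the Sharp Form of Mercer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Pitts and Zarikian proved that an isometric isomorphism $\theta$ between Cartan bimodule algebras extends to a $*$-isomorphism of the generated von Neumann algebras under two hypotheses: $\theta$ carries one Cartan MASA onto the other, and $\theta$ is $\sigma$-weakly continuous. Mercer's original statement of 1991 has only the first hypothesis, and they left open whether the second is needed.

We settle the status of both hypotheses. The first can be removed: an isometric isomorphism of Cartan bimodule algebras extends if and only if it is $\sigma$-weakly continuous. No assumption on separability, type or spectral synthesis is required.

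The second cannot be removed. We construct a triangular, synthetic Cartan bimodule algebra in the hyperfinite $\mathrm{II}_1$ factor, together with a completely isometric automorphism of order two which fixes the Cartan MASA pointwise and is not $\sigma$-weakly continuous. Mercer's assertion, as originally stated, is therefore false.
\end{abstract}

\maketitle

\section{Background and Preliminaries}

\subsection{Background}

This paper concerns the following statement, published by Mercer in 1991.

\begin{assertion}[{\cite[Corollary~4.3]{Mercer}}]\label{mercer}
Let $\D_1$ and $\D_2$ be Cartan MASAs in von Neumann algebras $\M_1$ and $\M_2$ with separable preduals, and let $\D_i\subseteq\A_i\subseteq\M_i$ be $\sigma$-weakly closed algebras with $W^*(\A_i)=\M_i$. Then every isometric isomorphism $\theta:\A_1\to\A_2$ with $\theta(\D_1)=\D_2$ is the restriction of a $*$-isomorphism of $\M_1$ onto $\M_2$.
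\end{assertion}

Cameron, Pitts and Zarikian \cite{CPZ} identified two difficulties with Mercer's proof. It depends on the Spectral Theorem for Bimodules of Muhly, Saito and Solel \cite{MSS}, whose published proofs are incomplete, and it makes tacit use of a continuity property of $\theta$. Their main result, \cite[Theorems~3.1.6 and~3.1.8]{CPZ}, establishes the conclusion of Assertion~\ref{mercer}, for arbitrary preduals, when
\begin{enumerate}
\item[(i)] $\theta(\D_1)=\D_2$, and
\item[(ii)] $\theta$ is $\sigma$-weakly continuous.
\end{enumerate}
In \cite[Remark~3.1.9]{CPZ} they leave open whether (ii) is needed, even for synthetic algebras, and record their suspicion that it is. Cameron and Smith \cite{CS1,CS2} later obtained analogous theorems for regular inclusions of finite factors and for crossed products. Those theorems also concern $\sigma$-weakly continuous maps which preserve the distinguished subalgebra.

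Our first goal is to remove (i). Theorem~\ref{main} shows that \emph{every} $\sigma$-weakly continuous isometric isomorphism of $\A_1$ onto $\A_2$ extends to a $*$-isomorphism of $\M_1$ onto $\M_2$. Thus $\M_i$ is determined by the norm, product and $\sigma$-weak topology of $\A_i$, without reference to $\D_i$. One cannot reduce this to \cite{CPZ} by composing $\theta$ with an automorphism, because $\A_2\cap\A_2^*$ may have non-conjugate Cartan MASAs \cite{CJ}. Indeed, it is not evident at the outset that $\theta(\D_1)$ is maximal abelian in $\M_2$. For norm closed subalgebras of $C^*$-diagonals, the corresponding result is due to Pitts \cite[Theorem~2.16]{Pitts}, whose proof uses $C^*$-envelopes. Our proof instead compares two inner products with values in $\A_i\cap\A_i^*$.

Our second goal is to show that (ii) cannot be removed, even when (i) holds. Theorem~\ref{counter} is a counterexample to Assertion~\ref{mercer} in the hyperfinite $\mathrm{II}_1$ factor. The algebra in this example is synthetic, so the failure is unrelated to the Spectral Theorem for Bimodules, on which we make no claim.

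Two techniques in Section~2 come from earlier work. The use of norming algebras to obtain complete contractivity is from \cite{Pitts}, and the use of averaging over the unitary group of a MASA to identify a continuous bimodule map is from \cite[Lemma~3.1.7]{CPZ}.

\subsection{Some General Notation}

A MASA $\D$ in a von Neumann algebra $\M$ is \emph{Cartan}, and $(\M,\D)$ is a \emph{Cartan pair}, when there is a faithful normal conditional expectation $E:\M\to\D$ and the unitaries normalizing $\D$ have $\sigma$-weakly dense span in $\M$. We write $\U(\D)$ for the unitary group of $\D$. The set $\GN(\M,\D)$ of \emph{groupoid normalizers} consists of the partial isometries $v\in\M$ with $v\D v^*\cup v^*\D v\subseteq\D$. It is closed under products and adjoints, and $dv=v(v^*dv)$ for $d\in\D$ and $v\in\GN(\M,\D)$. Groupoid normalizers $v$ and $w$ are \emph{$\D$-orthogonal} if $E(v^*w)=0$.

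\begin{definition}
A \emph{Cartan bimodule algebra} $\A\subseteq(\M,\D)$ is a $\sigma$-weakly closed algebra with $\D\subseteq\A\subseteq\M$ and $W^*(\A)=\M$, where $(\M,\D)$ is a Cartan pair. It is \emph{triangular} if $\A\cap\A^*=\D$. We put
\[
\G(\A):=\A\cap\GN(\M,\D)\qquad\text{and}\qquad \A^{\min}:=\overline{\spn}^{\,\sigma\text{-weak}}\,\G(\A).
\]
Following \cite[Definition~2.5.6]{CPZ}, $\A$ is \emph{synthetic} if $\A=\A^{\min}$ and $\A$ is closed in the Bures topology, which is given by the seminorms $y\mapsto\omega(E(y^*y))^{1/2}$, $\omega\in\D_*^+$.
\end{definition}

Since $\G(\A)$ is a semigroup containing $\U(\D)$, both $\spn\G(\A)$ and $\A^{\min}$ are algebras containing $\D$.

\subsection{Bimodules and Normalizers}

We collect the results of \cite{CPZ} that we need. In order, they are Lemma~1.3.3, Lemma~2.3.1(a), Theorem~2.5.9, Corollary~1.4.9 and Proposition~3.1.4(c) of that paper. For separable preduals, (c) is due to Aoi \cite{Aoi}.

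\begin{theorem}[\cite{CPZ}]\label{facts}
Let $(\M,\D)$ be a Cartan pair.
\begin{enumerate}
\item[(a)] For $y\in\M$, $E(y)$ lies in the $\sigma$-weakly closed convex hull of $\{UyU^*:U\in\U(\D)\}$. In particular, $E$ is the only normal conditional expectation onto $\D$.
\item[(b)] If $\cS\subseteq\M$ is a $\sigma$-weakly closed $\D$-bimodule and $u\in\GN(\M,\D)$, there is a projection $q\in\D$ with $uq\in\cS$ and $E((uq^\perp)^*s)=0$ for all $s\in\cS$.
\item[(c)] If $\N$ is a von Neumann algebra with $\D\subseteq\N\subseteq\M$, then $(\N,\D)$ is a Cartan pair, and there is a faithful normal conditional expectation of $\M$ onto $\N$.
\item[(d)] $\D$ norms $\M$ in the sense of \cite{PSS}: for $X\in M_n(\M)$, $\norm{X}$ is the supremum of $\norm{RXC}$ over contractions $R\in M_{1,n}(\D)$ and $C\in M_{n,1}(\D)$.
\item[(e)] If $\A\subseteq(\M,\D)$ is a Cartan bimodule algebra, then $\G(\A)$ generates $\M$ as a von Neumann algebra.
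\end{enumerate}
\end{theorem}

The next three lemmas are elementary, and variants of them are familiar. We give proofs in the forms we use.

\begin{lemma}\label{coeff}
Let $\A\subseteq(\M,\D)$ be a Cartan bimodule algebra and let $a\in\A$.
\begin{enumerate}
\item[(a)] For every $u\in\GN(\M,\D)$, $uE(u^*a)\in\spn\G(\A)$.
\item[(b)] If $E(v^*a)=0$ for all $v\in\G(\A)$, then $a=0$.
\item[(c)] If $a\in\spn\G(\A)$, then $a=\sum_{k=1}^n v_kd_k$ with $d_k\in\D$ and pairwise $\D$-orthogonal $v_k\in\G(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $u\in\GN(\M,\D)$, Theorem~\ref{facts}(b) provides a projection $q\in\D$ such that $v:=uq\in\G(\A)$ and $E(u^*a)=E(v^*a)$. Then $uE(u^*a)=vE(v^*a)$, which gives (a). Under the hypothesis of (b) we get $E(u^*a)=0$ for all $u\in\GN(\M,\D)$. By normality $E(a^*a)=0$, so $a=0$.

For (c), suppose $v_1,\dots,v_n\in\G(\A)$ are pairwise $\D$-orthogonal. The bimodule $\cS=\sum_k v_k\D$ is the fixed point set of the normal map $y\mapsto\sum_kv_kE(v_k^*y)$, so it is $\sigma$-weakly closed. Given $u\in\G(\A)$, apply Theorem~\ref{facts}(b) to $\cS$ and put $v_{n+1}=uq^\perp$. Then $v_{n+1}\in\G(\A)$ is $\D$-orthogonal to $v_1,\dots,v_n$, and $u\in\cS+v_{n+1}\D$. Now induct on the number of terms in $a$.
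\end{proof}

\begin{lemma}\label{average}
Let $\A\subseteq(\M,\D)$ be a Cartan bimodule algebra and let $v\in\GN(\M,\D)$. Suppose $T:\A\to\D$ is linear and $\sigma$-weakly continuous, and that $T((vUv^*)aU^*)=T(a)$ for all $a\in\A$ and $U\in\U(\D)$. Then $T(a)=T(vE(v^*a))$ for all $a\in\A$.
\end{lemma}

\begin{proof}
By Theorem~\ref{facts}(a), $vE(v^*a)$ lies in the $\sigma$-weakly closed convex hull of $\{(vUv^*)aU^*:U\in\U(\D)\}$. This hull is contained in $\A$, and $T$ is constant on it.
\end{proof}

\begin{lemma}\label{unique}
Let $(\M,\D)$ be a Cartan pair, let $\D\subseteq\C\subseteq\M$ be a $\D$-bimodule, and let $T:\C\to\D$ be a linear $\D$-bimodule map with $T(I)=I$. Then $T(u)=E(u)$ for every $u\in\C\cap\GN(\M,\D)$.
\end{lemma}

\begin{proof}
Let $c$ be either $T(u)$ or $E(u)$. For $d\in\D$, the identity $du=u(u^*du)$ gives $dc=c(u^*du)$. Replacing $d$ by $d^*$ and taking adjoints, $c^*d=(u^*du)c^*$. Therefore $duc^*=u(u^*du)c^*=uc^*d$, and so $uc^*\in\D$ by maximality. Hence
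\[
T(u)c^*=T(uc^*)=uc^*=E(uc^*)=E(u)c^*.
\]
Using both choices of $c$, we obtain $(T(u)-E(u))(T(u)-E(u))^*=0$.
\end{proof}

\section{An Extension Theorem}

In this section we remove hypothesis (i). Most of the work lies in showing that $\theta$ sends groupoid normalizers to partial isometries.

\subsection{Two Inner Products}

\begin{standing}\label{standing}
In this subsection, $\A_i\subseteq(\M_i,\D_i)$ are Cartan bimodule algebras with expectations $E_i:\M_i\to\D_i$, and $\theta:\A_1\to\A_2$ is a $\sigma$-weakly continuous isometric algebra isomorphism.
\end{standing}

The map $\theta$ is the adjoint of an invertible map between preduals, so $\theta^{-1}$ is also $\sigma$-weakly continuous. Our assumptions are therefore symmetric in the two indices.

The unitaries of the von Neumann algebra $\A_i\cap\A_i^*$ are exactly the invertible elements $u$ of $\A_i$ with $\norm{u}=\norm{u^{-1}}=1$. Hence $\theta$ restricts to a $*$-isomorphism of $\A_1\cap\A_1^*$ onto $\A_2\cap\A_2^*$. We use it to identify these two algebras, and call the result $\N$. Thus $\N$ contains both $\D_1$ and $\D_2$, and $\theta$ is an $\N$-bimodule map which is the identity on $\N$.

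By Theorem~\ref{facts}(c), $\N\subseteq\A_i^{\min}$, so $\A_i^{\min}$ is an $\N$-bimodule. The same result gives faithful normal conditional expectations $\Phi_i:\M_i\to\N$, and $E_i\circ\Phi_i=E_i$ by Theorem~\ref{facts}(a). Put
\[
F:=(E_1|_\N)\circ\Phi_2 .
\]
This is a faithful normal conditional expectation of $\M_2$ onto $\D_1$.

\begin{lemma}\label{hv}
For $v\in\G(\A_1)$, let $h_v:=F(\theta(v)^*\theta(v))\in\D_1$. Then $\theta(v)^*\theta(v)\le v^*v$, $0\le h_v\le v^*v$, the support projection of $h_v$ is $v^*v$, and
\begin{equation}\label{hveq}
F(\theta(v)^*\theta(a))=h_vE_1(v^*a)\qquad(a\in\A_1).
\end{equation}
\end{lemma}

\begin{proof}
The inequalities hold because $\theta(v)$ is a contraction and $\theta(v)=\theta(v)v^*v$. If $q\in\D_1$ is a projection with $h_vq=0$, faithfulness of $F$ gives $\theta(vq)=\theta(v)q=0$, so $vq=0$. This identifies the support of $h_v$.

For $U\in\U(\D_1)$ we have $(vU^*v^*)\theta(v)=\theta(vU^*)=\theta(v)U^*$, and so $\theta(v)^*(vUv^*)=U\theta(v)^*$. The $\sigma$-weakly continuous map $T(a):=F(\theta(v)^*\theta(a))$ therefore satisfies
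\[
T((vUv^*)aU^*)=UT(a)U^*=T(a).
\]
By Lemma~\ref{average}, $T(a)=T(vE_1(v^*a))=h_vE_1(v^*a)$.
\end{proof}

The algebras $\A_1^{\min}$ and $\A_2^{\min}$ are defined using unrelated MASAs of $\N$. They nevertheless correspond under $\theta$, and this is why no synthesis hypothesis is needed.

\begin{lemma}\label{minmin}
$\theta(\A_1^{\min})=\A_2^{\min}$.
\end{lemma}

\begin{proof}
The space $\cS:=\theta(\A_1^{\min})$ is a $\sigma$-weakly closed $\N$-bimodule, and in particular a $\D_2$-bimodule. Let $u\in\G(\A_2)$. By Theorem~\ref{facts}(b), $u=uq+w$, where $uq\in\cS$, $w\in\A_2$ and $E_2(w^*\cS)=0$.

Let $s\in\cS$ and put $n=\Phi_2(w^*s)$. Since $sn^*\in\cS$, we have $E_2(nn^*)=E_2(w^*sn^*)=0$, so $n=0$. Taking adjoints and applying $E_1$ gives $F(\theta(v)^*w)=0$ for every $v\in\G(\A_1)$. By \eqref{hveq}, $h_vE_1(v^*\theta^{-1}(w))=0$. As $h_v$ has support $v^*v$, it follows that $E_1(v^*\theta^{-1}(w))=0$. Lemma~\ref{coeff}(b) now gives $w=0$.

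Thus $\G(\A_2)\subseteq\cS$, and so $\A_2^{\min}\subseteq\theta(\A_1^{\min})$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proposition}\label{inner}
For every $a\in\A_1^{\min}$, $\Phi_2(\theta(a)^*\theta(a))=\Phi_1(a^*a)$.
\end{proposition}

\begin{proof}
We first prove that
\begin{equation}\label{ineq}
F(\theta(a)^*\theta(a))\le E_1(a^*a)\qquad(a\in\A_1^{\min}).
\end{equation}
If $a\in\spn\G(\A_1)$, write $a=\sum_k v_kd_k$ as in Lemma~\ref{coeff}(c). Lemma~\ref{hv} gives
\[
F(\theta(a)^*\theta(a))=\sum_k d_k^*h_{v_k}E_1(v_k^*a)=\sum_k d_k^*h_{v_k}d_k\le\sum_kd_k^*v_k^*v_kd_k=E_1(a^*a).
\]
A general $a\in\A_1^{\min}$ is the $\sigma$-strong limit of a net $(a_\lambda)$ in the convex set $\spn\G(\A_1)$, and then $\theta(a_\lambda)\to\theta(a)$ $\sigma$-weakly. Let $\omega$ be a normal state of $\D_1$. The seminorm $y\mapsto\omega(F(y^*y))^{1/2}$ on $\M_2$ is $\sigma$-strongly continuous, hence $\sigma$-weakly lower semicontinuous. Therefore
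\[
\omega(F(\theta(a)^*\theta(a)))\le\liminf_\lambda\omega(F(\theta(a_\lambda)^*\theta(a_\lambda)))\le\lim_\lambda\omega(E_1(a_\lambda^*a_\lambda))=\omega(E_1(a^*a)),
\]
which proves \eqref{ineq}.

Now fix $a\in\A_1^{\min}$. Let $z=\Phi_1(a^*a)-\Phi_2(\theta(a)^*\theta(a))$, a selfadjoint element of $\N$, and let $p$ be its spectral projection for $(-\infty,0)$. Applying \eqref{ineq} to $ap\in\A_1^{\min}$ gives $E_1(pzp)\ge0$. Since $pzp\le 0$ and $E_1$ is faithful, $pzp=0$. Thus $z\ge0$. By Lemma~\ref{minmin}, the same reasoning applies to $\theta^{-1}$ and the element $\theta(a)\in\A_2^{\min}$, and it yields $z\le0$.
\end{proof}

\begin{corollary}\label{partial}
If $v\in\G(\A_1)$, then $\theta(v)^*\theta(v)=v^*v$ and $\theta(v)\theta(v)^*=vv^*$.
\end{corollary}

\begin{proof}
The element $v^*v-\theta(v)^*\theta(v)$ of $\M_2$ is positive by Lemma~\ref{hv}, and $\Phi_2$ annihilates it by Proposition~\ref{inner}. So it is zero. For the second equality, apply the first to $v^*$ and the isomorphism $b\mapsto\theta(b^*)^*$ of $\A_1^*$ onto $\A_2^*$.
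\end{proof}

\subsection{Construction of the Extension}

\begin{theorem}\label{main}
For $i=1,2$, let $\A_i\subseteq(\M_i,\D_i)$ be a Cartan bimodule algebra, and let $\theta:\A_1\to\A_2$ be an isometric algebra isomorphism. The following are equivalent:
\begin{enumerate}
\item[(a)] $\theta$ is $\sigma$-weakly continuous;
\item[(b)] $\theta$ extends to a $*$-isomorphism $\overline\theta$ of $\M_1$ onto $\M_2$.
\end{enumerate}
When these hold, $\overline\theta$ is unique, and $\theta(\D_1)$ is a Cartan MASA in $\M_2$.
\end{theorem}

\begin{proof}
A $*$-isomorphism of von Neumann algebras is normal, and $\A_1$ generates $\M_1$. So (b) implies (a) and the final sentence. Assume (a), and use the notation following Standing Assumption~\ref{standing}.

\textit{Step 1: A multiplicative extension.} Let $X\in M_n(\A_1)$, and let $R\in M_{1,n}(\D_2)$ and $C\in M_{n,1}(\D_2)$ be contractions. As $\D_2\subseteq\N$,
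\[
\norm{R\,\theta^{(n)}(X)\,C}=\norm{\theta(RXC)}\le\norm{X}.
\]
By Theorem~\ref{facts}(d), $\theta$ is completely contractive. Represent $\M_2$ on a Hilbert space $\cH$. Arveson's extension theorem \cite[Chapter~7]{Paulsen} extends $\theta$ to a unital completely positive map $\Theta:\M_1\to\B(\cH)$. For $v\in\G(\A_1)$, Corollary~\ref{partial} says that $\Theta(v^*v)=\Theta(v)^*\Theta(v)$ and $\Theta(vv^*)=\Theta(v)\Theta(v)^*$. So $v$ lies in the multiplicative domain of $\Theta$ \cite[Theorem~3.18]{Paulsen}.

Let $\C$ be the $*$-algebra generated by $\G(\A_1)$. Then $\Theta|_\C$ is a $*$-homomorphism into $\M_2$. By Theorem~\ref{facts}(e), $\C$ is $\sigma$-weakly dense in $\M_1$. The $\sigma$-weak closure of $\Theta(\C)$ contains $\theta(\A_1^{\min})=\A_2^{\min}$, so it equals $\M_2$, again by Theorem~\ref{facts}(e).

\textit{Step 2: Passage to $\M_1$.} The algebra $\C$ contains $\D_1$ and is spanned by groupoid normalizers. Lemma~\ref{unique} therefore gives
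\[
F(\Theta(c))=E_1(c)\qquad(c\in\C).
\]
For a normal state $\omega$ of $\D_1$, let $(\pi_\omega,\xi_\omega)$ and $(\pi'_\omega,\xi'_\omega)$ be the GNS representations and cyclic vectors of $\omega\circ E_1$ on $\M_1$ and of $\omega\circ F$ on $\M_2$. By the last display and the density statements in Step 1, the map $\pi_\omega(c)\xi_\omega\mapsto\pi'_\omega(\Theta(c))\xi'_\omega$ extends to a unitary $W_\omega$, and $W_\omega\pi_\omega(c)W_\omega^*=\pi'_\omega(\Theta(c))$ for $c\in\C$.

Let $\pi$, $\pi'$ and $W$ be the direct sums over all $\omega$. The normal representations $\pi$ and $\pi'$ are faithful because $E_1$ and $F$ are faithful. By density, $W\pi(\M_1)W^*=\pi'(\M_2)$. Hence
\[
\overline\theta(y):=(\pi')^{-1}(W\pi(y)W^*)
\]
defines a $*$-isomorphism of $\M_1$ onto $\M_2$ which agrees with $\theta$ on $\spn\G(\A_1)$.

\textit{Step 3: Agreement on $\A_1$.} The map $\beta:=\overline\theta^{\,-1}\circ\theta:\A_1\to\M_1$ is a $\sigma$-weakly continuous $\D_1$-bimodule map which fixes $\spn\G(\A_1)$ pointwise. Let $u\in\M_1$ be a unitary normalizing $\D_1$. The map $T(a):=E_1(u^*\beta(a))$ satisfies $T((uUu^*)aU^*)=UT(a)U^*=T(a)$ for $U\in\U(\D_1)$. By Lemmas~\ref{average} and~\ref{coeff}(a),
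\[
E_1(u^*\beta(a))=E_1\bigl(u^*\beta(uE_1(u^*a))\bigr)=E_1(u^*a)\qquad(a\in\A_1).
\]
Such unitaries $u$ have $\sigma$-weakly dense span, and $E_1$ is normal and faithful. Hence $\beta(a)=a$, that is, $\overline\theta|_{\A_1}=\theta$.
\end{proof}

\section{A Discontinuous Cartan Bimodule Isomorphism}

We now show that condition (a) of Theorem~\ref{main} is not automatic. Here is the plan. We build a bounded martingale $x$ on a Cantor group. Its spectrum $\Lambda$ is chosen so that certain averages of any bounded $y$ with spectrum in $\Lambda$ agree with those of an absolutely summable combination of translates of $x$. A limit of these averages defines a unital completely positive map $\alpha$ with $\alpha(x)=-x$, for which $y-\alpha(y)$ is always such a combination. This forces $\alpha^2(y)=y$, and so $\alpha$ is isometric on these functions.

\subsection{A Construction on Finite Groups}

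By a \emph{Boolean group} we mean a finite abelian group in which $s+s=0$ for all $s$. Its characters take the values $\pm1$. For a function $f$ on a compact abelian group, $\spec(f)$ is the set of characters at which the Fourier transform of $f$ is non-zero. On a Boolean group we write $(\mu*f)(t)=\sum_s\mu(s)f(t+s)$, and $\avg$ denotes the average over a finite set.

Let $n\ge12$ be a multiple of $4$. Let $L_n$ be the quotient of $(\mathbb Z/2\mathbb Z)^n$ by the subgroup generated by $(1,\dots,1)$, and let $e_1,\dots,e_n\in L_n$ be the images of the standard basis vectors. The characters of $L_n$ are
\[
\chi_J(u)=(-1)^{\sum_{i\in J}u_i},\qquad J\subseteq\{1,\dots,n\},\quad |J|\text{ even}.
\]
Call $\rho\in[-\frac12,\frac12]$ \emph{admissible} if $\ell:=n(1-\rho)/2$ is an even integer; in particular $0$ is admissible. For admissible $\rho$, put
\[
\Sigma_\rho:=\{\chi_J:|J|=\ell\}\qquad\text{and}\qquad k_\rho:=\avg_{\chi\in\Sigma_\rho}\chi .
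\]
The point of this choice is the exact identity
\begin{equation}\label{exact}
\frac1n\sum_{i=1}^n\chi(e_i)=\rho\qquad\text{for every }\chi\in\Sigma_\rho .
\end{equation}
The functions $k_\rho$ are normalized Krawtchouk polynomials, and the recurrence in the next proof is the classical one.

\begin{lemma}\label{kraw}
There are numbers $\delta_n>0$ with $\delta_n\to0$ such that, for every admissible $\rho$, we have $k_\rho(0)=1$, $k_\rho(e_i)=\rho$ for all $i$, and $|k_\rho(u)|\le\rho^2+\delta_n$ for all other $u\in L_n$.
\end{lemma}

\begin{proof}
Regard $k_\rho$ as a function on $(\mathbb Z/2\mathbb Z)^n$. Its value depends only on the number $m$ of non-zero coordinates; call this value $k(m)$. Then $k(0)=1$ and $k(n-m)=k(m)$. By \eqref{exact}, $\frac1n\sum_ik_\rho(u+e_i)=\rho k_\rho(u)$. Hence $k(1)=\rho$ and
\[
(n-m)k(m+1)=n\rho\,k(m)-m\,k(m-1)\qquad(1\le m<n).
\]
In particular,
\[
k(2)=\frac{n\rho^2-1}{n-1}\qquad\text{and}\qquad k(3)=\frac{\rho\,(nk(2)-2)}{n-2}.
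\]
Both have modulus at most $\rho^2+O(1/n)$, uniformly in $\rho$. For $m\le n/4$ we have $n|\rho|+m\le n-m$, so $|k(m+1)|\le\max\{|k(m)|,|k(m-1)|\}$. The same bound therefore holds for $2\le m\le n/4$, and by symmetry for $3n/4\le m\le n-2$.

Finally, Parseval's identity gives $\sum_m\binom nm k(m)^2=2^n/\binom n\ell$. Since $n/4\le\ell\le3n/4$, we get
\[
k(m)^2\le 2^n\binom{n}{n/4}^{-2}\qquad(n/4\le m\le 3n/4).
\]
The right side tends to $0$, because $\binom n{n/4}^{1/n}\to4\cdot3^{-3/4}>\sqrt2$ by Stirling's formula.
\end{proof}

In the next result we isolate the first-order term of a product in a small parameter. This device is familiar from Drury's work on Sidon sets \cite{Drury}. Combined with \eqref{exact}, it yields the rigidity property (c).

\begin{proposition}\label{code}
Let $G$ be a Boolean group, let $d_1,\dots,d_r:G\to\mathbb Q$ be functions, not all of mean zero, and let $\eps>0$. There exist a Boolean group $K$, pairwise disjoint non-empty sets $V_1,\dots,V_r\subseteq K$, and a function $w:G\times K\to\mathbb Q$ with the following properties.
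\begin{enumerate}
\item[(a)] $\avg_{u\in K}w(t,u)=0$ for all $t\in G$.
\item[(b)] $w(t,u)=d_j(t)$ if $u\in V_j$, and $|w(t,u)|\le\eps$ if $u\notin\bigcup_jV_j$.
\item[(c)] For each $f:G\times K\to\mathbb C$ with $\spec(f)\subseteq\spec(w)$, there is a single function $\mu:G\to\mathbb C$ such that
\[
\avg_{u\in V_j}f(\cdot,u)=\mu*d_j\qquad\text{for all }j=1,\dots,r.
\]
\item[(d)] The characters $\chi$ of $K$ with $1\otimes\chi\in\spec(w)$ generate $\widehat K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $d_j=\sum_{\gamma\in\widehat G}c_j(\gamma)\gamma$. The coefficients are rational. Put $c(\gamma)=(c_1(\gamma),\dots,c_r(\gamma))$ and $c_0=\max_{j,\gamma}|c_j(\gamma)|$. Choose a rational $\eta>0$ with $\eta c_0\le\frac12$ and $|G|\eta c_0^2\le\eps/2$. Then choose $n$ so divisible that every $\eta c_j(\gamma)$ is admissible, and so large that $2|G|\delta_n/\eta\le\eps/2$.

Let $K=(L_n)^r$. Let $V_j$ consist of those $u\in K$ with $u_j\in\{e_1,\dots,e_n\}$ and $u_i=0$ for $i\ne j$. For an $r$-tuple $\boldsymbol\rho$ of admissible numbers, put
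\[
\Sigma_{\boldsymbol\rho}=\prod_j\Sigma_{\rho_j}\subseteq\widehat K\qquad\text{and}\qquad k_{\boldsymbol\rho}(u)=\prod_jk_{\rho_j}(u_j)=\avg_{\chi\in\Sigma_{\boldsymbol\rho}}\chi(u).
\]
Then $k_{\boldsymbol\rho}(0)=1$ and $k_{\boldsymbol\rho}=\rho_j$ on $V_j$. Any other $u\in K$ has either a coordinate outside $\{0,e_1,\dots,e_n\}$, or two coordinates in $\{e_1,\dots,e_n\}$. Every factor has modulus at most $1$, so in both cases Lemma~\ref{kraw} gives $|k_{\boldsymbol\rho}(u)|\le\max_j\rho_j^2+\delta_n$. Define
\[
w(t,u):=\frac1\eta\sum_{\gamma\in\widehat G}\gamma(t)\bigl(k_{\eta c(\gamma)}(u)-k_{\boldsymbol 0}(u)\bigr).
\]

No $\Sigma_{\boldsymbol\rho}$ contains the trivial character, so (a) holds. We have $w(t,0)=0$, and $w(t,u)=d_j(t)$ for $u\in V_j$. For the remaining $u$,
\[
|w(t,u)|\le|G|\,\eta^{-1}(\eta^2c_0^2+2\delta_n)\le\eps .
\]
This is (b).

By linearity it suffices to prove (c) for a character $f=\gamma\otimes\chi\in\spec(w)$. Then $\chi\in\Sigma_{\kappa c(\gamma)}$ for some $\kappa\in\{0,\eta\}$. By \eqref{exact}, for every $j$,
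\[
\avg_{u\in V_j}f(\cdot,u)=\kappa\,c_j(\gamma)\,\gamma=\Bigl(\frac{\kappa}{|G|}\,\gamma\Bigr)*d_j .
\]

For (d), the hypothesis on the means says that $c(1)\ne\boldsymbol0$. So $\Sigma_{\eta c(1)}$ and $\Sigma_{\boldsymbol0}$ are disjoint, and $1\otimes\chi\in\spec(w)$ for all $\chi\in\Sigma_{\boldsymbol0}$. Each two-element set $J\subseteq\{1,\dots,n\}$ is the symmetric difference of two sets of size $n/2$. Hence the group generated by $\Sigma_{\boldsymbol0}$ contains $u\mapsto\chi_J(u_j)$ for all such $J$ and all $j$. These characters generate $\widehat K$.
\end{proof}

\subsection{A Martingale}

We define Boolean groups $G_b=K_1\times\dots\times K_b$ and functions $x_b:G_b\to\mathbb Q$ recursively. Let $G_0$ be the trivial group and let $x_0=1$. Given $x_{b-1}$, apply Proposition~\ref{code}, with $G=G_{b-1}$ and $\eps=2^{-b}$, to the finite family of all the functions
\begin{equation}\label{family}
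d_{b,C}:=-2x_{b-1}1_C\qquad\text{and}\qquad d'_{b,C}:=1_C-x_{b-1}\qquad(C\subseteq G_{b-1}).
\end{equation}
These do not all have mean zero, since $d'_{b,G_{b-1}}-d'_{b,\emptyset}=1$. Denote the resulting group by $K_b$, the sets by $V_{b,C}$ and $V'_{b,C}$, and the function by $w_b$. Put
\[
x_b(t,u):=x_{b-1}(t)+w_b(t,u)\qquad(t\in G_{b-1},\ u\in K_b).
\]
If $u\in V_{b,C}$, then $x_b(t,u)=\pm x_{b-1}(t)$. If $u\in V'_{b,C}$, then $x_b(t,u)=1_C(t)$. For all other $u$, $|x_b(t,u)|\le|x_{b-1}(t)|+2^{-b}$. By induction, $\norm{x_b}_\infty\le2-2^{-b}$.

Let $\Omega=\prod_{b\ge1}K_b$, with its Haar probability measure. We regard $G_b$ and $G_\infty:=\bigcup_bG_b$ as subgroups of $\Omega$. We regard a function on $G_b$ as a function on $\Omega$ depending only on the first $b$ coordinates. By Proposition~\ref{code}(a), $(x_b)$ is a martingale, and it is bounded. Let $x\in L^\infty(\Omega)$ be its limit. Then $\int x=1$, so $x\neq0$. Put
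\[
\Lambda:=\spec(x)=\{1\}\cup\bigcup_{b\ge1}\spec(w_b)\qquad\text{and}\qquad L^\infty_\Lambda:=\{y\in L^\infty(\Omega):\spec(y)\subseteq\Lambda\}.
\]
The space $L^\infty_\Lambda$ is weak-$*$ closed and translation invariant. By Proposition~\ref{code}(d), $\Lambda$ generates $\widehat\Omega$.

\subsection{A Completely Positive Map}

Let $G_\infty$ act on $\Omega$ by translation, and let
\[
\M:=L^\infty(\Omega)\rtimes G_\infty\cong\overline{\bigotimes_{b\ge1}}\,\B(\ell^2(K_b)).
\]
This is the hyperfinite $\mathrm{II}_1$ factor. Let $\tau$ be its trace, let $\lambda_s=\lambda_s^*$ $(s\in G_\infty)$ be the canonical unitaries, and set
\[
\D:=\{\lambda_s:s\in G_\infty\}''.
\]
We emphasize that our MASA is $\D$, and not $L^\infty(\Omega)$. The algebra $\D$ is the infinite tensor product of the MASAs of $\B(\ell^2(K_b))$ which are diagonal in the bases of characters. Each $\gamma\in\widehat\Omega$ satisfies $\gamma\lambda_s\gamma^*=\gamma(s)\lambda_s$, and the unitary normalizers $\gamma\lambda_s$ have $\sigma$-weakly dense span. Thus $(\M,\D)$ is a Cartan pair.

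Let $\M_a$ be the matrix algebra spanned by the $f\lambda_s$ with $f$ a function on $G_a$ and $s\in G_a$. Let $P_a:\M\to\M_a$ and $\Psi:\M\to L^\infty(\Omega)$ be the $\tau$-preserving conditional expectations. On $L^\infty(\Omega)$, $P_a$ integrates out all but the first $a$ coordinates. For $f\in L^\infty(\Omega)$, $P_a(f\lambda_s)$ equals $P_a(f)\lambda_s$ if $s\in G_a$, and $0$ otherwise. In particular $P_a\Psi=\Psi P_a$. Also, $P_a(y)\to y$ $\sigma$-weakly for every $y\in\M$.

For $a<b$, define a non-negative function $g_{a,b}$ on $G_b$ by
\[
g_{a,b}(t,u):=\frac{|K_b|}{|V_{b,t+G_a}|}\,1_{V_{b,t+G_a}}(u)\qquad(t\in G_{b-1},\ u\in K_b).
\]
Then $P_{b-1}(g_{a,b})=1$, and hence $P_a(g_{a,b})=1$. The function $g_{a,b}$ is invariant under translation by $G_a$, so it commutes with $\M_a$. By the trace property,
\[
\alpha_{a,b}(y):=P_a(g_{a,b}\,y)=P_a\bigl(g_{a,b}^{1/2}\,y\,g_{a,b}^{1/2}\bigr)\qquad(y\in\M),
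\]
so $\alpha_{a,b}$ is unital and completely positive. Fix a free ultrafilter $\fU$ on $\mathbb N$, and define $\alpha:\M\to\M$ by the iterated $\sigma$-weak limit
\[
\alpha(y):=\lim_{a\to\fU}\ \lim_{b\to\fU}\ \alpha_{a,b}(y).
\]

\begin{lemma}\label{ucp}
The map $\alpha$ is unital and completely positive, and $\alpha\Psi=\Psi\alpha$. It is the identity on $\D$ and on each $\M_c$, and it is a bimodule map over each of these algebras.
\end{lemma}

\begin{proof}
Pointwise $\sigma$-weak limits preserve unitality and complete positivity. Since $g_{a,b}\in L^\infty(\Omega)$ and $P_a\Psi=\Psi P_a$, each $\alpha_{a,b}$ commutes with $\Psi$. As $\Psi$ is normal, $\alpha$ commutes with $\Psi$ too.

The formula for $P_a(f\lambda_s)$ shows that $\alpha_{a,b}(\lambda_s)=P_a(\lambda_s)$ for all $s$. By normality, $\alpha_{a,b}=P_a$ on $\D$, and so $\alpha|_\D=\id$. For $y\in\M_c$ and $a\ge c$, we have $\alpha_{a,b}(y)=P_a(g_{a,b})y=y$. Thus $\D$ and $\M_c$ are fixed pointwise. They therefore lie in the multiplicative domain of $\alpha$, which gives the bimodule property.
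\end{proof}

For $s\in G_\infty$, write $x^s:=\lambda_sx\lambda_s=x(\cdot+s)\in L^\infty_\Lambda$.

\begin{proposition}\label{reflect}
We have $\alpha(x)=-x$. For each $y\in L^\infty_\Lambda$, there is $\mu\in\ell^1(G_\infty)$ with $\norm{\mu}_1\le8\norm{y}$ such that
\begin{equation}\label{formula}
\alpha(y)=y-2\sum_{s\in G_\infty}\mu(s)\,x^s .
\end{equation}
Consequently, $\alpha(L^\infty_\Lambda)\subseteq L^\infty_\Lambda$ and $\alpha^2=\id$ on $L^\infty_\Lambda$.
\end{proposition}

\begin{proof}
Let $y\in L^\infty_\Lambda$ and put $y_b=P_b(y)$. The spectrum of $y_b-y_{b-1}$ consists of characters in $\Lambda$ which factor through $G_b$ but not through $G_{b-1}$. It is therefore contained in $\spec(w_b)$. Proposition~\ref{code}(c) gives $\mu_b:G_{b-1}\to\mathbb C$ such that, for every $C\subseteq G_{b-1}$,
\begin{equation}\label{mub}
\avg_{u\in V_{b,C}}y_b(\cdot,u)=y_{b-1}+\mu_b*d_{b,C}\qquad\text{and}\qquad\avg_{u\in V'_{b,C}}y_b(\cdot,u)=y_{b-1}+\mu_b*d'_{b,C}.
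\end{equation}

The second identity bounds $\mu_b$. Subtract its instance for $\emptyset$ from its instance for $C$, and evaluate at $0$. Since $d'_{b,C}-d'_{b,\emptyset}=1_C$, we obtain
\[
\Bigl|\sum_{s\in C}\mu_b(s)\Bigr|\le2\norm{y}\qquad(C\subseteq G_{b-1}).
\]
Taking for $C$ the four sets on which the real or the imaginary part of $\mu_b$ is positive or negative, we find
\begin{equation}\label{l1}
\sum_{s\in G_{b-1}}|\mu_b(s)|\le8\norm{y}.
\end{equation}

The first identity computes $\alpha_{a,b}(y)$. For $t\in G_{b-1}$, use it with $C=t+G_a$. By \eqref{family},
\begin{align*}
P_{b-1}(g_{a,b}\,y)(t)=\avg_{u\in V_{b,t+G_a}}y_b(t,u)
&=y_{b-1}(t)-2\sum_{s\in G_{b-1}}\mu_b(s)\,x_{b-1}(t+s)\,1_{t+G_a}(t+s)\\
&=y_{b-1}(t)-2\sum_{s\in G_a}\mu_b(s)\,x_{b-1}(t+s).
\end{align*}
Applying $P_a$ gives
\begin{equation}\label{ab}
\alpha_{a,b}(y)=P_a\Bigl(y-2\sum_{s\in G_a}\mu_b(s)\,x^s\Bigr).
\end{equation}
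Put $\mu(s)=\lim_{b\to\fU}\mu_b(s)$ for $s\in G_\infty$. By \eqref{l1}, $\norm{\mu}_1\le8\norm{y}$. For fixed $a$ the sum in \eqref{ab} is finite, so the limit over $b$ simply replaces $\mu_b$ by $\mu$. Let $z$ be the right side of \eqref{formula}. Then
\[
\Bigl\|\lim_{b\to\fU}\alpha_{a,b}(y)-P_a(z)\Bigr\|\le2\norm{x}\sum_{s\notin G_a}|\mu(s)|,
\]
which tends to $0$ as $a\to\infty$. Since $P_a(z)\to z$ $\sigma$-weakly, \eqref{formula} follows.

This computation is valid for any functions $\mu_b$ satisfying \eqref{mub}. When $y=x$, Proposition~\ref{code}(b) allows us to take each $\mu_b$ to be the unit mass at $0$. Hence $\alpha(x)=-x$. As $\alpha$ is a $\D$-bimodule map, $\alpha(x^s)=-x^s$ for every $s\in G_\infty$.

Finally, the series in \eqref{formula} converges in norm. So $\alpha(y)\in L^\infty_\Lambda$, and we may apply $\alpha$ term by term to get
\[
\alpha^2(y)=\alpha(y)+2\sum_s\mu(s)x^s=y.\qedhere
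\]
\end{proof}

We next pass from $L^\infty_\Lambda$ to a $\D$-bimodule. Let
\[
\cS:=\{y\in\M:\Psi(y\lambda_s)\in L^\infty_\Lambda\text{ for all }s\in G_\infty\}.
\]

\begin{lemma}\label{bimodule}
The following statements hold.
\begin{enumerate}
\item[(a)] $\cS$ is the $\sigma$-weakly closed span of $\{\gamma\lambda_s:\gamma\in\Lambda,\ s\in G_\infty\}$, and it is closed in $\M$ for the norm $\norm{y}_2=\tau(y^*y)^{1/2}$.
\item[(b)] $\cS$ is a $\D$-bimodule which contains $I$ and $x$ and generates $\M$.
\item[(c)] $\alpha(\cS)\subseteq\cS$ and $\alpha^2=\id$ on $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unitaries $\gamma\lambda_s$, with $\gamma\in\widehat\Omega$ and $s\in G_\infty$, form an orthonormal basis of $L^2(\M,\tau)$. The coefficient of $y$ at $\gamma\lambda_s$ is the Fourier coefficient of $\Psi(y\lambda_s)$ at $\gamma$. So $\cS$ consists of those $y\in\M$ whose coefficients vanish whenever $\gamma\notin\Lambda$. It is therefore closed both $\sigma$-weakly and for $\norm{\cdot}_2$. Each $P_a$ fixes finitely many basis elements and annihilates the rest. Since $P_a(y)\to y$, (a) follows.

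Part (b) follows from (a), the relation $\lambda_s\gamma=\gamma(s)\gamma\lambda_s$, the inclusion $L^\infty_\Lambda\subseteq\cS$, and the fact that $\Lambda$ contains $1$ and generates $\widehat\Omega$.

For (c), Lemma~\ref{ucp} gives $\Psi(\alpha(y)\lambda_s)=\alpha(\Psi(y\lambda_s))$ for all $y\in\M$ and $s\in G_\infty$. If $y\in\cS$, Proposition~\ref{reflect} shows that $\alpha(y)\in\cS$ and that
\[
\Psi(\alpha^2(y)\lambda_s)=\alpha^2(\Psi(y\lambda_s))=\Psi(y\lambda_s)\qquad(s\in G_\infty).
\]
Hence $\alpha^2(y)=y$.
\end{proof}

\subsection{The Counterexample}

\begin{theorem}\label{counter}
There exist a Cartan MASA $\widetilde\D$ in the hyperfinite $\mathrm{II}_1$ factor $\widetilde\M$, a triangular and synthetic Cartan bimodule algebra $\A\subseteq(\widetilde\M,\widetilde\D)$, and an algebra automorphism $\theta$ of $\A$ such that:
\begin{enumerate}
\item[(a)] $\theta$ is completely isometric and $\theta^2=\id$;
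\item[(b)] $\theta$ fixes every element of $\widetilde\D$ and every groupoid normalizer in $\A$;
\item[(c)] $\theta$ is not $\sigma$-weakly continuous, and it does not extend to a $*$-automorphism of $\widetilde\M$.
\end{enumerate}
In particular, Assertion~\ref{mercer} is false.
\end{theorem}

\begin{proof}
Let $\widetilde\M=M_2(\M)$, and let $\widetilde\D$ be the diagonal matrices with entries in $\D$. Then $\widetilde\M$ is the hyperfinite $\mathrm{II}_1$ factor and $\widetilde\D$ is a Cartan MASA; call its expectation $\widetilde E$. Put
\[
\A:=\left\{\begin{pmatrix}d_1&y\\0&d_2\end{pmatrix}:d_1,d_2\in\D,\ y\in\cS\right\}.
\]
By Lemma~\ref{bimodule}, $\A$ is a $\sigma$-weakly closed algebra with $\A\cap\A^*=\widetilde\D$. It generates $\widetilde\M$, because $\cS$ contains $I$ and generates $\M$. By Lemma~\ref{bimodule}(a), $\A=\A^{\min}$ and $\A$ is $\norm{\cdot}_2$-closed in $\widetilde\M$. Since $\norm{\cdot}_2$ is one of the Bures seminorms, $\A$ is synthetic.

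Let $\widetilde\alpha:\widetilde\M\to\widetilde\M$ apply $\alpha$ to each entry, and let $\theta=\widetilde\alpha|_\A$. Thus
\[
\theta\begin{pmatrix}d_1&y\\0&d_2\end{pmatrix}=\begin{pmatrix}d_1&\alpha(y)\\0&d_2\end{pmatrix}.
\]
The map $\theta$ is multiplicative because $\alpha$ is a $\D$-bimodule map. It is completely contractive because $\widetilde\alpha$ is unital and completely positive. By Lemma~\ref{bimodule}(c), it maps $\A$ into $\A$ and is its own inverse. So $\theta$ is an automorphism satisfying (a).

Clearly $\theta$ fixes $\widetilde\D$. Let $v\in\G(\A)$, and let $u$ be a groupoid normalizer of $\widetilde\D$ belonging to some $M_2(\M_c)$. By Lemma~\ref{ucp}, and by Lemma~\ref{unique} applied to $\widetilde E\circ\widetilde\alpha$,
\[
\widetilde E(u^*\theta(v))=\widetilde E(\widetilde\alpha(u^*v))=\widetilde E(u^*v).
\]
Such elements $u$ span the $\sigma$-weakly dense algebra $\bigcup_cM_2(\M_c)$, so $\theta(v)=v$. This is (b).

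By Proposition~\ref{reflect},
\[
\theta\begin{pmatrix}0&x\\0&0\end{pmatrix}=-\begin{pmatrix}0&x\\0&0\end{pmatrix}\ne\begin{pmatrix}0&x\\0&0\end{pmatrix}.
\]
Thus $\theta$ is not the identity, although it fixes the $\sigma$-weakly dense subspace $\spn\G(\A)$. It is therefore not $\sigma$-weakly continuous. Every $*$-automorphism of $\widetilde\M$ is normal, so (c) follows.
\end{proof}

\begin{remark}
The question left open in \cite[Remark~3.1.9]{CPZ} is whether an isometric automorphism of a synthetic Cartan bimodule algebra $\A$ which fixes the norm closed span of $\G(\A)$ must be the identity. Theorem~\ref{counter} gives a negative answer, even for complete isometries. It also shows that transporting the $\sigma$-weak topology by $\theta$ gives $\A$ a second, different weak-$*$ topology as a dual operator algebra. So the topology in Theorem~\ref{main}(a) cannot in general be recovered from the product, the matrix norms and the Cartan MASA.
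\end{remark}

\end{document}
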